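\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\bf\Large Cosmological model of a classical scalar field with a Higgs potential. Exact splitting of the phase flow and its bifurcation spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The splitting of the phase flow of the flat cosmological model with a classical Higgs field is determined analytically for all values of the parameters. When the potential has a negative well, the flow rearranges at an infinite sequence $\lambda_1<\lambda_2<\dots$ of values of the cosmological constant. It is proved that exactly one value corresponds to each number of oscillations, and that these values obey a Rydberg-type law. For $\lambda_{n-1}<\lambda<\lambda_n$, every universe that starts in a big bang, turns around in the well and ends in a big crunch has $n$ or $n+1$ minima of $|\Phi|$, whatever its initial conditions. For the double-well potential all the remaining separatrix connections are also found.\\

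{\bf keywords}: cosmological models, Higgs field, Einstein--Higgs hypersurface, separatrix connections, global bifurcations.
\end{abstract}

\section{Dynamical system of the model}

Ignat'ev and Samigullina studied the Higgs field model in which the Hubble parameter may take either sign, and classified its Einstein--Higgs hypersurfaces \cite{I}. In \cite{III} they integrated bundles of trajectories for three parameter sets and observed that the flow divides in two near the singular points.

The closest other work is that of Felder, Frolov, Kofman and Linde \cite{FFKL} on the quadratic potential with a negative constant. The picture of separatrices that wind around the throat of the hypersurface, and can be made to merge by tuning the constant, goes back to their phase portraits. Their dust-like description of the oscillations also suggests the order $n^{-2}$ found below. Generic recollapse for negative potentials was proved in \cite{GMT}, and the global dynamics of quadratic potentials with a positive constant is given in \cite{AU}. Finely tuned monotone solutions joining two extrema are known for thick branes \cite{BM} and for a cosine potential in cosmology \cite{MLK}. In the present work we find all connections between expansion and contraction for the Higgs potential, prove their uniqueness, and count the resulting streams and oscillations. To our knowledge these results are new.

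We use the dimensionless variables of \cite{III} and the parameter list $P=[e,\alpha,\lambda]$, $e=\pm1$, omitting the index $m$. The system is
\begin{equation}\label{sys}
\Phi'=Z,\qquad Z'=-3hZ-V_\Phi,\qquad h'=-\frac{Z^2}{2}
\end{equation}
on the invariant Einstein--Higgs hypersurface
\begin{equation}\label{con}
\Sigma:\quad 3h^2=\frac{Z^2}{2}+V,\qquad V=\lambda+U,\qquad U=\frac{e\Phi^2}{2}-\frac{\alpha\Phi^4}{4}.
\end{equation}
It admits the mirror symmetry $(\Phi,Z)\to(-\Phi,-Z)$ and the time reversal $(Z,h,\tau)\to(-Z,-h,-\tau)$. On nonconstant trajectories $h$ strictly decreases.

Put $X=|\Phi|$. As in the Hamilton--Jacobi method \cite{SB}, we regard $h$ as a function of $X$ on each monotone piece of a trajectory:
\begin{equation}\label{hj}
\left|\frac{dh}{dX}\right|=\frac{|Z|}{2}=\sqrt{\frac{3h^2-V}{2}}.
\end{equation}
We shall use three properties of the right side. It is at most $C(1+|h|)$ for bounded $X$, so $h$ is bounded on every bounded monotone piece. Where $V\leqslant0$, it is at least $\sqrt{-V/2}$. It is also Lipschitz in $h$ there.

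At a turning point $Z=0$ of a nonconstant trajectory, $X$ has a nondegenerate maximum if $V_X>0$ and a nondegenerate minimum if $V_X<0$. The singular points are given by $Z=V_\Phi=0$. For $h\ne0$ their eigenvalues on $\Sigma$ satisfy
\begin{equation}\label{eig}
\xi^2+3h\xi+V_{\Phi\Phi}=0,
\end{equation}
so each positive maximum of $V$ gives an expanding and a contracting saddle.

A trajectory ends in a \emph{crunch} if, as $\tau\to\tau_+<\infty$,
\[
X\to\infty,\qquad h\sim-\frac{1}{3(\tau_+-\tau)},\qquad \Omega\equiv1+\frac{h'}{h^2}\to-2 .
\]
A \emph{bang} is the time reverse of a crunch. A \emph{stream} is a connected component of the part of $\Sigma$ filled by trajectories running from a bang to a crunch. The alternatives in the next lemma are familiar \cite{BGKZ,Foster,GMT}. We give a proof because we need both signs of $V$ and the dependence on $\lambda$.

\begin{lemma}\label{ends}
In the future, every trajectory tends to a singular point, ends in a crunch, or is one of two mirror slow-roll trajectories. Ending in a crunch is an open condition. The slow-roll trajectories exist exactly when $V\to+\infty$, and they are defined for all large $\tau$. On them $X\to\infty$ and $h=-W_\lambda(X)$, where
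\begin{equation}\label{W}
0<3W_{\tilde\lambda}^2-3W_\lambda^2<\tilde\lambda-\lambda\qquad(\lambda<\tilde\lambda,\ X\geqslant R).
\end{equation}
One $R$ serves for any bounded set of values of $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $h$ has a finite limit. Then $\Phi$ is bounded, by \eqref{con} if $V\to+\infty$ and by the lower bound in \eqref{hj} if $V\to-\infty$. Hence $Z$ is bounded too. The limit set is connected and invariant, and $h$ is constant on it. It is therefore a single singular point.

Now put $q=V_X/(\sqrt6V)$ and $u=|Z|/(\sqrt6|h|)$, so that $1-u^2=V/(3h^2)$. Choose $R$ so that on $[R,\infty)$ we have $V\neq0$, $0<q<1/2$ and $q_X<0$. Note that $q=O(1/X)$. On a piece with $h<0$ and $X\geqslant R$ increasing, \eqref{hj} gives
\begin{equation}\label{u}
\frac{du}{dX}=\sqrt{\frac32}\,(1-u^2)\left(1-\frac qu\right),\qquad \frac{d\ln|h|}{dX}=\sqrt{\frac32}\,u .
\end{equation}
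If $u\geqslant q$ at one point, then $u>q$ afterwards and $u\to1$. Since $(1/h)'=3u^2$ and $\Omega=1-3u^2$, this is a crunch. Thus a crunch occurs exactly when $u>q$ somewhere on such a piece, which is an open condition.

Let $h\to-\infty$. At late times $u>1/2$ whenever $X\leqslant R$. A trajectory in this strip at a late time moves monotonically, must leave it by \eqref{hj}, and so ends in a crunch. Any other trajectory stays in $X>R$, turns there at most once, and has $X\to\infty$ by \eqref{hj}. If it does not end in a crunch, then $0<u<q$ for all large $X$, which requires $V>0$.

There is at most one such solution of \eqref{u}. Indeed, the derivative of $\operatorname{artanh}u$ increases with $u$, so the distance between two solutions in this variable cannot decrease, whereas both tend to zero. There is at least one, because the values $u(R)\in(0,1)$ that lead to $u=0$ and those that lead to $u>q$ form disjoint nonempty open sets. On this solution $W=O(X^2)$ and $X'=O(X)$, so it exists for all large $\tau$.

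Finally, $W$ and $E=3W^2-\lambda$ satisfy
\[
W_X=\sqrt{(3W^2-U-\lambda)/2},\qquad E_X=\sqrt{6(E+\lambda)(E-U)}.
\]
The first right side decreases with $\lambda$ and has $W$-derivative at least $\sqrt{3/2}$. The second increases with $\lambda$ and has $E$-derivative at least $\sqrt6$. If $\tilde W\leqslant W$ or $\tilde E\geqslant E$ held at one point, the corresponding difference would grow exponentially in $X$. This contradicts the polynomial bound and proves \eqref{W}.
\end{proof}

\section{Phase flows for models without a negative well}

\subsection{Models with a positive maximum, including $P=[1,1,0.1]$}\label{outer}

Let $V$ have a positive global maximum at $X=b\geqslant0$, and put $h_*=\sqrt{V(b)/3}$. Since $X$ has no maxima in $X>b$, a trajectory enters and leaves the strip $X\leqslant b$ at most once, and $|h|>h_*$ at these moments. Consider the trajectories that
\begin{enumerate}
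\item[(a)] turn at some $X>b$;
\item[(b)] enter the strip with $h<-h_*$;
\item[(c)] leave the strip with $h>h_*$.
\end{enumerate}
In case (b) we have $3h^2>\max V$ after entry, so $Z$ never vanishes. Case (c) is its time reverse. By Lemma \ref{ends}, all three kinds run from a bang to a crunch. Each kind forms two mirror families, which are open and connected.

Every other bang-to-crunch trajectory enters with $h>h_*$ and leaves with $h<-h_*$, so it passes $h=0$ inside the strip. We call it \emph{inner}. Inner trajectories also fill an open set. Hence (a)--(c) are exactly \emph{six outer streams}.

If $V\geqslant0$ in the strip, a point with $h=0$ there is singular, and there are no inner trajectories. So there are exactly six streams for $e=1$, $\alpha>0$, $\lambda\geqslant0$ and for $e=-1$, $\alpha\geqslant0$, $\lambda>0$.

\subsection{Models with a potential of one sign}

If $V\geqslant0$, then $h$ cannot change sign and there are no streams. If $V\leqslant0$, each of the two sheets $\pm Z\geqslant0$ is a graph over the $(\Phi,h)$ plane. This plane is foliated by the solutions of the Lipschitz equation $dh/d\Phi=-Z/2$. Removing the leaves through singular points gives two streams in all if $\max V<0$. If $\max V=0$, it gives four for $e=-1$ and six for $e=1$.

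\section{Phase flows for models with a negative well}

The remaining parameters are $\lambda_0<\lambda<\lambda_\infty$ in the following three families. Here $V$ has a negative minimum at $X=c$ and increases on $(c,b)$, and $p$ is the period of $X$ in small undamped oscillations.
\[
\begin{array}{l|ccccc}
 & c & b & \lambda_0 & \lambda_\infty & p\\ \hline
e=1,\ \alpha>0 & 0 & \alpha^{-1/2} & -1/(4\alpha) & 0 & \pi\\
e=1,\ \alpha\leqslant0 & 0 & \infty & -\infty & 0 & \pi\\
e=-1,\ \alpha<0 & |\alpha|^{-1/2} & \infty & -\infty & 1/(4|\alpha|) & \sqrt2\,\pi
\end{array}
\]
The depth of the well is $\mu=\lambda_\infty-\lambda=-V(c)$. For $b=\infty$ we put $h_*=\infty$ and call every bang-to-crunch trajectory inner.

\subsection{Return map}

In this subsection mirror images are identified, except when streams are counted. The \emph{level} of a point is its value of $h$.

A \emph{crest} is a turning point with $c<X<b$. There is exactly one crest at each level $|y|<h_*$. A \emph{dip} is a point with $\Phi=0$, or a turning point with $0<X<c$. There is exactly one dip at each real level $y$, and it has $\Phi=0$ when $3y^2\geqslant\lambda$. For $e=1$ the dips are simply the zeros of $\Phi$. For $e=-1$, $\lambda\geqslant0$, the dips at the levels $\pm s$, where $s=\sqrt{\lambda/3}$, are singular points.

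A \emph{descent} is a maximal piece on which $X$ decreases and which ends at a dip, possibly after infinite time. Exactly one descent ends at each dip. At a saddle this follows from the stable manifold theorem, and at the singular dip for $\lambda=0$ from the Lipschitz property of \eqref{hj}.

Every descent passes $X=c$ with $Z\ne0$. Its final level depends continuously on $\lambda$ and on its level at $X=c$. At a regular dip this follows from transversality. At a singular dip, nearby descents reach $X=\varepsilon$ at nearby levels, and by \eqref{hj} their levels change by $O(\varepsilon)$ afterwards. For fixed $\lambda$ the two levels are thus related by a continuous bijection of $\mathbb R$, that is, by a homeomorphism.

By Lemma \ref{ends}, a descent begins at a crest or in a bang, with the following exceptions.
\begin{itemize}
\item The \emph{main separatrix} $\gamma$ comes from the expanding saddle at $X=b$ if $b<\infty$. It is the expanding slow-roll trajectory if $b=\infty$. Let $\eta(\lambda)$ be the level of its first dip.
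\item For $b<\infty$, one descent comes from the contracting saddle. Let $\ell$ be its final level. For $b=\infty$ put $\ell=-\infty$.
\end{itemize}
Since $h$ decreases, $\eta<h_*\leqslant-\ell$. Let $F_\lambda(y)$ be the final level of the descent from the crest at level $y$.

\begin{lemma}\label{mono}
The functions $F_\lambda(y)$ and $\eta(\lambda)$ are continuous and strictly increasing in each argument. The range of $F_\lambda$ is $(\ell,\eta)$. Descents that end above $\eta$ or below $\ell$ begin in a bang.
\end{lemma}

\begin{proof}
Continuity follows from the preceding remarks. For $\eta$ we also use \eqref{W} or the continuous dependence of unstable manifolds on parameters.

Take two descents with $\lambda\leqslant\tilde\lambda$, and suppose that $h<\tilde h$ at some common $X$. We claim that their final levels are in the same order. Consider a first subsequent point with $h=\tilde h$. For $\lambda=\tilde\lambda$ it contradicts uniqueness. For $\lambda<\tilde\lambda$, equation \eqref{hj} gives $d(h-\tilde h)/dX>0$ there, so $h>\tilde h$ just before it, which is also impossible. Hence $h<\tilde h$ down to and including the point $X_1$ where one of the descents ends.

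If the second descent ends at $X_1$, the claim follows because $h$ can only fall further. Otherwise the first ends at a turning point $X_1\in(0,c)$, at some level $z$. For $X<X_1$ we have $3\tilde h^2\geqslant V(X)>V(X_1)=3z^2$, so $\tilde h$ cannot fall to $z$. This proves the claim.

Now take distinct pairs $(y,\lambda)$ and $(\tilde y,\tilde\lambda)$ with $y\leqslant\tilde y$ and $\lambda\leqslant\tilde\lambda$. Let their crests lie at $X=A$ and $X=\tilde A$. If $\tilde A\leqslant A$, then $h(\tilde A)\leqslant y\leqslant\tilde y$, and equality throughout would force $\lambda=\tilde\lambda$. If $\tilde A>A$, then $3\tilde h^2>3y^2$ on $[A,\tilde A]$, so $\tilde h(A)>y$. In both cases the claim gives $F_\lambda(y)<F_{\tilde\lambda}(\tilde y)$. The claim also gives $\ell<\eta$. It gives the monotonicity of $\eta$ because $h_*$, or $W_\lambda$, increases with $\lambda$.

The range of $F_\lambda$ is an open interval, and the final levels of descents from bangs form an open set. So any finite endpoint of the range is $\ell$ or $\eta$. For $b<\infty$ the range is bounded, by \eqref{hj}. For $b=\infty$ it is unbounded below, since $F_\lambda(y)<y$, and it omits $\eta$. In both cases it equals $(\ell,\eta)$.
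\end{proof}

The ascent from a dip at level $y$ is the time reverse of the descent to level $-y$. It therefore reaches a crest exactly when $-\eta<y<-\ell$, and the next dip is then at the level
\begin{equation}\label{Q}
Q_\lambda(y)=F_\lambda\bigl(-F_\lambda^{-1}(-y)\bigr).
\end{equation}
For $y=-\eta$ the ascent is the time reverse of the first descent of $\gamma$, and for $y<-\eta$ it ends in a crunch. When $\gamma$ reaches a singular dip, we agree to continue it by the ascent from that dip.

By Lemma \ref{mono}, $Q$ is an increasing homeomorphism of $(-\eta,-\ell)$ onto $(\ell,\eta)$. It is continuous in $(y,\lambda)$, it is \emph{strictly increasing in $\lambda$}, and
\begin{equation}\label{rev}
Q(-Q(y))=-y .
\end{equation}
Each descent crosses an interval where $V<0$. By \eqref{hj}, $y-Q(y)$ has a positive lower bound, which is uniform while $\mu$ stays away from zero. So all orbits of $Q$ are finite.

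For $b<\infty$, the claim in the last proof shows that a trajectory from a bang enters the strip with $h>h_*$ exactly when its first dip has level $y_1>\eta$. By time reversal, such a trajectory is of kind (c) exactly when $y_1>-\ell$. So in all three families an inner trajectory is specified by the sign of $\Phi$ at the bang and by a level $y_1\in(\eta,-\ell)$. The only excluded levels are those whose orbit meets $-\eta$ or a singular dip.

Call $\pm\eta$ and the levels of the singular dips \emph{marked}. The orbit through a marked level begins in $[\eta,-\ell)$. Each such orbit, other than that of $\eta$, removes one point from $(\eta,-\ell)$. Therefore
\begin{equation}\label{count}
\#\{\text{inner streams}\}=2\cdot\#\{\text{orbits of $Q$ through marked levels}\}.
\end{equation}

To describe $Q$ in a shallow well, introduce
\begin{equation}\label{T}
T(y)=\int_y^\infty\frac{2\,dh}{3h^2+\mu},\qquad T(y)+T(-y)=\frac{2\pi}{\sqrt{3\mu}}.
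\end{equation}

\begin{lemma}\label{small}
There are $\varepsilon,C>0$, depending only on $e$ and $\alpha$, such that for $0<\mu\leqslant\varepsilon^2$ and $|y|\leqslant\varepsilon$ the value $Q(y)$ is defined and
\begin{equation}\label{est}
y-Q(y)\leqslant C(3y^2+\mu),\qquad |T(Q(y))-T(y)-p|\leqslant C\,(y-Q(y)).
\end{equation}
\end{lemma}

\begin{proof}
We use amplitude and phase variables, as is usual for an oscillating field \cite{Rendall}. Near $\Phi=c$ choose the analytic coordinate $x$ with $U-U(c)=x^2/2$. Then $dx/d\Phi=f(x)=\omega+f_1x+O(x^2)$. Here $\omega=1$, $f_1=0$ for $e=1$, and $\omega=\sqrt2$ for $e=-1$. Put $x=r\cos\theta$ and $Z=-r\sin\theta$. Then $r^2=2(3h^2+\mu)$ and
\[
\theta'=f(x)-3h\sin\theta\cos\theta,\qquad r'=-3hr\sin^2\theta,\qquad \frac{d}{d\tau}T(h)=2\sin^2\theta .
\]
Let $r_0$ be the value of $r$ at the initial dip. For small $r_0$ the angle increases, and the next dip is reached when it has grown by $\omega p$. Meanwhile $r$ and $h$ change by $O(r_0^2)$. From $h'=-\frac12r^2\sin^2\theta$ we obtain $y-Q(y)=\frac p4r_0^2\,(1+O(r_0))$. Also,
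\[
\frac{dT}{d\theta}=\frac{2\sin^2\theta}{\omega}\left(1-\frac{f_1r_0}{\omega}\cos\theta+\frac{3y}{\omega}\sin\theta\cos\theta\right)+O(r_0^2).
\]
For $e=1$ the interval of integration has length $\pi$ and $f_1=0$. For $e=-1$ it has length $2\pi$. In both cases the first-order terms integrate to zero, so $T$ grows by $p+O(r_0^2)$.
\end{proof}

\subsection{Bifurcation spectrum}

\begin{theorem}\label{main}
Fix $e$ and $\alpha$ in any of the three families. There is a sequence $\lambda_0<\lambda_1<\lambda_2<\dots$ tending to $\lambda_\infty$ with the following properties.
\begin{enumerate}
\item[(i)] The main separatrix joins its time reverse, up to the mirror symmetry, if and only if $\lambda=\lambda_n$ for some $n\geqslant1$. It then has $n$ dips.
\item[(ii)] For $\lambda_{n-1}<\lambda<\lambda_n$, every inner trajectory has $n$ or $n+1$ dips, and both numbers occur. For $\lambda=\lambda_n$, every inner trajectory has $n+1$ dips.
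\item[(iii)] If $e=1$ or $\lambda<0$, there are two inner streams when $\lambda$ is one of the $\lambda_n$, and four otherwise.
\item[(iv)] There is a constant $\delta=\delta(e,\alpha)$ such that, as $n\to\infty$,
\begin{equation}\label{ryd}
\lambda_n=\lambda_\infty-\frac{\kappa}{\bigl(n+\delta+o(1)\bigr)^2},\qquad
\kappa=\begin{cases}4/3,& e=1,\\ 2/3,& e=-1.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The dips of $\gamma$ have the levels $\eta_1=\eta$ and $\eta_{k+1}=Q(\eta_k)$. The latter is defined exactly when $\eta_k+\eta>0$. A connection with $n$ dips means that $\eta_n+\eta=0$.

\emph{Step 1: $\eta<0$ near $\lambda_0$.} For $b<\infty$, equation \eqref{hj} gives
\[
\eta\leqslant h_*-\int_0^b\sqrt{\max(-V,0)/2}\;dX .
\]
As $\lambda\downarrow\lambda_0$ we have $h_*\to0$, while the integral has a positive limit.

For $b=\infty$ let $\lambda\to-\infty$, and let $X_0\to\infty$ be the positive zero of $V$. The function $U$ is asymptotic to a monomial of degree 2 or 4. Hence, eventually, $-V\geqslant|\lambda|/2$ on $[0,X_0/2]$, $V(2X_0)\leqslant16|\lambda|$, and $q=O(1/X_0)$ on $[2X_0,\infty)$. Suppose that $\eta\geqslant0$. Then \eqref{hj} gives $h\geqslant X_0\sqrt{|\lambda|}/4$ at the point $X=2X_0$ of the first descent, so $1-u^2=O(X_0^{-2})$ there. Equation \eqref{u}, applied to the time reverse, keeps $u>1/2$ for all larger $X$. This contradicts $u\to0$.

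\emph{Step 2: each $\eta_k$ is defined and positive near $\lambda_\infty$.} Decrease $\varepsilon$ so that $3C\varepsilon\leqslant1/4$. Since $Q(-\varepsilon)$ is defined, $\eta>\varepsilon$. For fixed $y\in(0,\varepsilon]$ and small $\mu$, estimate \eqref{est} gives $Q(y)\geqslant y/2$. By the monotonicity of $Q$, we get $\eta_k\geqslant2^{1-k}\varepsilon$ for all sufficiently small $\mu$.

\emph{Step 3: existence and uniqueness.} Assume inductively that $\eta_n$ is defined exactly on $(\lambda_{n-1},\lambda_\infty)$. This is true for $n=1$. By the properties of $Q$ and $\eta$, the function $\eta_n+\eta$ is continuous and strictly increasing there. It is positive near the right end by Step 2.

It is negative near the left end. For $n=1$ this is Step 1. For $n\geqslant2$, choose at $\lambda=\lambda_{n-1}$ a level $y>-\eta=\eta_{n-1}$ with $Q(y)<-\eta$. This is possible because $\ell<-\eta$. For slightly larger $\lambda$ we still have $\eta_{n-1}<y$ and $Q(y)<-\eta$, whence $\eta_n<-\eta$.

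So $\eta_n+\eta$ has exactly one zero $\lambda_n$, and $\eta_{n+1}$ is defined exactly on $(\lambda_n,\lambda_\infty)$. Since all orbits are finite, $\lambda_n\to\lambda_\infty$. This proves (i), and (iii) follows from \eqref{count}.

\emph{Step 4: the number of dips.} Let $\lambda_{n-1}<\lambda\leqslant\lambda_n$ and put $\eta_0=-\ell$. Then $\eta_n\leqslant-\eta<\eta_{n-1}$, with equality only at $\lambda_n$. As $y_1$ runs over $(\eta_1,\eta_0)$, the level $y_n=Q^{n-1}(y_1)$ runs over $(\eta_n,\eta_{n-1})$. If $y_n<-\eta$, the crunch follows the $n$th dip. If $y_n>-\eta$, then $y_{n+1}<\eta_n\leqslant-\eta$, and the crunch follows the next dip. Only finitely many $y_1$ are excluded, so (ii) follows.

\emph{Step 5: asymptotics.} As $\lambda\uparrow\lambda_\infty$, each $\eta_k$ increases to a limit $\bar\eta_k>0$. The limit is finite, because $\eta<h_*$ for $b<\infty$ and $\eta<W_\lambda(R)$ for $b=\infty$.

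We have $\bar\eta_k\to0$. Otherwise $\bar\eta_k>a>0$ for all $k$. For each $k$ and small $\mu$, the descent to $\eta_{k+1}$ would then cross a fixed interval adjacent to $X=c$ on which $3h^2-V\geqslant a^2$. By \eqref{hj}, the differences $\bar\eta_k-\bar\eta_{k+1}$ would have a positive lower bound, which is impossible.

Fix $k$ with $\bar\eta_k\leqslant\varepsilon$. Take $\lambda=\lambda_n$ with $n$ large, and write $\mu_n=\lambda_\infty-\lambda_n$. By \eqref{rev}, $\eta_{n+1-k}=-\eta_k$. Summing the second estimate in \eqref{est} over the $n+1-2k$ steps from $\eta_k$ to $-\eta_k$ and using \eqref{T}, we get
\begin{equation}\label{sum}
\left|\frac{2\pi}{p\sqrt{3\mu_n}}-n-1-2\left(\frac{T(\eta_k)}{p}-k\right)\right|\leqslant\frac{2C\bar\eta_k}{p}.
\end{equation}
As $n\to\infty$, the expression in parentheses tends to $\Delta_k=2/(3p\bar\eta_k)-k$. So the upper and lower limits of $2\pi/(p\sqrt{3\mu_n})-n$ lie within $2C\bar\eta_k/p$ of $1+2\Delta_k$. Letting $k\to\infty$ shows that they coincide, that $\Delta_k$ converges, and that their common value is
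\begin{equation}\label{delta}
\delta=1+2\lim_{k\to\infty}\left(\frac{2}{3p\,\bar\eta_k}-k\right).
\end{equation}
This is \eqref{ryd} with $\kappa=4\pi^2/(3p^2)$.
\end{proof}

\subsection{Model with the parameters $P=[1,1,-0.1]$}

We show that this example of \cite{III} satisfies $\lambda_1<\lambda<\lambda_2$. Here $b=1$, $h_*=\sqrt{0.05}$ and $V=3h_*^2-(1-X^2)^2/4$. Compare the first descent $h(X)$ of $\gamma$ with
\[
w=h_*-\tfrac23\beta+\beta\left(X-\tfrac13X^3\right),\qquad \beta>0 .
\]
The difference $D=h-w$ satisfies $D(1)=0$ and $2(h_X+w_X)D_X=3(h+w)D+\rho$, where
\[
\rho=3w^2-V-2w_X^2=(1-X)^2\left[\left(\tfrac14-2\beta^2\right)(1+X)^2-\beta(2+X)(h_*+w)\right].
\]
If $\rho$ has one sign on $[0,1)$, then $D$ has the opposite sign. Indeed, $h+w>0$ near $X=1$, so $\rho D\geqslant0$ there would make $|D|$ grow up to $X=1$. At a largest zero of $D$ in $[0,1)$, the derivative $D_X$ would have the sign of $\rho$, which is impossible as well.

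For $\beta=0.3$ we have $h_*+w\geqslant0.24+0.2X$, and the square bracket is at most $-0.074-0.052X+0.01X^2<0$. For $\beta=0.22$ we have $h_*+w\leqslant0.301+0.22X$, and the bracket is at least $0.02+0.14X+0.1X^2>0$. Evaluating $w(0)$ in both cases gives $0.02<\eta<0.077$. In particular $\lambda>\lambda_1$.

On the following ascent $h$ falls by at least
\[
\frac12\int_0^{\sqrt{0.2}}\sqrt{0.2-X^2}\,dX=\frac{\pi}{40}>0.078 .
\]
So the next crest has a level $y<0$, and $\eta_2=F(y)<F(-y)=-\eta$. Hence $\lambda<\lambda_2$.

This flow therefore has exactly ten streams. The field has no zeros in two of them, one zero in four, two zeros in two, and three zeros in two.

\subsection{Models with the parameters $P=[-1,\alpha,\lambda]$, $\alpha<0\leqslant\lambda$}

For $0<\lambda<\lambda_\infty$ the singular points are $(0,0,\pm s)$, and by \eqref{eig} both are saddles. This includes the example $[-1,-1,0.1]$, for which they are described in \cite{III} as attracting and repelling. Put $s_1=s$ and $s_{k+1}=Q(s_k)$. Let $n_0$ be the number of nonnegative $\eta_k$ at $\lambda=0$.

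\begin{theorem}\label{double}
For $0<\lambda<\lambda_\infty$ there are exactly eight streams, except at the following values, where there are fewer:
\begin{enumerate}
\item[(i)] the positive $\lambda_n$ of Theorem \ref{main};
\item[(ii)] exactly one value $\lambda_n^{S}$ for each $n\geqslant2$, at which $s_n=-s$, so that the two saddles are joined;
\item[(iii)] exactly one value $\lambda_n^{M}$ for each $n>n_0$, at which $\eta_n=-s$, so that $\gamma$ reaches the contracting saddle;
\item[(iv)] at most finitely many values, at most one for each $j$, at which $\eta_j=s$, so that $\gamma$ reaches the expanding saddle.
\end{enumerate}
The sequences $\lambda_n^S$ and $\lambda_n^M$ obey \eqref{ryd} with $\kappa=2/3$ and with constants $\delta_S$, $\delta_M$ that satisfy
\begin{equation}\label{ritz}
\delta_M=\tfrac12(\delta+\delta_S).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{count}, there are eight streams unless two of the orbits through $\pm\eta$ and $\pm s$ coincide. By \eqref{rev}, the map $y\to-y$ takes orbits to orbits. So the possible coincidences are $\eta_n=-\eta$, $s_n=-s$, $\eta_n=-s$ and $\eta_j=s$. The first is case (i).

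(ii) As in Steps 2 and 3, $s_n+s$ is defined on an interval $(a,\lambda_\infty)$ with $a\geqslant0$. It is continuous, strictly increasing, and positive near $\lambda_\infty$. If $a=0$, it is negative near $a$, because $s\to0$ while $s-s_2$ has a positive lower bound. If $a>0$, then $s_k+\eta\to0$ as $\lambda\downarrow a$ for some $k<n$. The argument of Step 3, with $\ell=-\infty$, then gives $s_n\leqslant s_{k+1}\to-\infty$. In both cases there is exactly one zero.

(iii) The function $\eta_n+s$ is continuous and strictly increasing on $(\max(0,\lambda_{n-1}),\lambda_\infty)$, and positive near the right end. At the left end it tends to $-\infty$ if $\lambda_{n-1}\geqslant0$, and to $\eta_n(0)$ otherwise. So it has a zero exactly when $n>n_0$.

(iv) The equality $\eta_j=s$ requires $\lambda_{j-1}<\lambda\leqslant3\bar\eta_j^2$, which is impossible for large $j$. Suppose that it holds for the same $j$ at $\lambda<\tilde\lambda$. Before the $j$th dip each trajectory lies above its saddle level, so all earlier dips are zeros of $\Phi$. The energy $E=Z^2/2+U$ falls at the rate
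\[
|dE/dX|=\sqrt{6(E+\lambda)(E-U)},
\]
which increases with both $E$ and $\lambda$. The inequality $\tilde E\leqslant E$ at equal $X$ holds initially by \eqref{W}, and it therefore persists along corresponding monotone pieces. It also persists through crests. Indeed, the second trajectory turns no farther out than the first, at some $X=\tilde A$, and the first returns there with $E\geqslant U(\tilde A)=\tilde E$. Thus $|\tilde Z|\leqslant|Z|$ on the $j$th descent. But by \eqref{eig}, $|Z|/X\to\frac12(3s+\sqrt{9s^2+4})$ at the saddle. This limit strictly increases with $\lambda$, a contradiction.

Step 5 applies to the levels $s_k$ without change. It gives \eqref{ryd} for $\lambda_n^S$, with $\delta_S$ defined by \eqref{delta} with $\bar s_k$ in place of $\bar\eta_k$. At $\lambda_n^M$ we have $\eta_{n+1-k}=-s_k$. Then \eqref{sum} holds with $2T(\eta_k)$ replaced by $T(\eta_k)+T(s_k)$ and $2\bar\eta_k$ replaced by $\bar\eta_k+\bar s_k$. This gives \eqref{ritz}.
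\end{proof}

At $\lambda=0$ the marked levels are $\pm\eta$ and $0$. By \eqref{rev} and \eqref{count} there are six streams, unless $\lambda_n=0$ for some $n$. In that case there are four for even $n$ and two for odd $n$.

\section{Analysis of the results}

The splitting observed numerically in \cite{III} is now determined for every $P=[e,\alpha,\lambda]$. For potentials that change sign, the numbers of streams are as follows.
\begin{center}
\begin{tabular}{l|c|c}
parameters & streams & at a connection\\ \hline
$e=1$, $\alpha>0$, $\lambda\geqslant0$ & 6 & --\\
$e=-1$, $\alpha\geqslant0$, $\lambda>0$ & 6 & --\\
$e=1$, $\alpha>0$, $-1/(4\alpha)<\lambda<0$ & 10 & 8\\
$e=1$, $\alpha\leqslant0$, $\lambda<0$ & 4 & 2\\
$e=-1$, $\alpha<0$, $\lambda<0$ & 4 & 2\\
$e=-1$, $\alpha<0$, $\lambda=0$ & 6 & 4 or 2\\
$e=-1$, $\alpha<0$, $0<\lambda<1/(4|\alpha|)$ & 8 & given by \eqref{count}
\end{tabular}
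\end{center}

Two conclusions of \cite{III} are refined by these results. First, singular points are not the only cause of splitting. In the fourth and fifth rows $\Sigma$ has none, and the flow is divided by the slow-roll separatrices. Second, the topology of $\Sigma$ and the types of its singular points do not determine the global behavior. They are the same throughout the third row, yet the flow there rearranges infinitely often. For $\lambda_{n-1}<\lambda<\lambda_n$ the main separatrix leaving $\Phi=b$ has $n$ zeros and ends with $\Phi\to(-1)^n\infty$.

For $e=1$, a solution that exists for all cosmic time and passes from expansion to contraction occurs exactly at $\lambda=\lambda_n$, $n\geqslant1$. It is unique up to the mirror symmetry and time translation. In all three families, Theorem \ref{main} shows that every inner trajectory has $\sqrt{\kappa/\mu}+O(1)$ dips as $\mu\to0$, uniformly in the initial conditions. The coefficient $\kappa$ does not depend on the self-action constant. To the order of \eqref{ryd}, that constant affects the depths $\mu_n$ only through $\delta$, which we have obtained as the limit \eqref{delta} and not in closed form.

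\end{document}
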